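\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}
\def\qd{\,{\mathchar'26\mkern-12mu d}}
\newcommand{\F}{\mathbb F}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Bc}{\overline{\mathbb B}}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\be}{\mathbf e}
\newcommand{\nn}{\mathsf n}
\newcommand{\fm}{\mathfrak m}
\newcommand{\W}{\dot W^1_\delta}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\sym}{\operatorname{sym}}
\newcommand{\Op}{\operatorname{Op}}

\title{Spectral Asymptotics for Quantized Derivatives\\
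on Duals of Rank-One Discrete Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove a Connes--Sullivan--Teleman theorem with exact spectral asymptotics for the twisted group algebras of a large class of non-amenable groups. The class contains all lattices in $SO_0(1,d)$, $d\ge3$, and in $SU(1,d)$ and $Sp(1,d)$, $d\ge2$. For the dual Dirac Fredholm module, a quantized derivative lies in the critical weak Schatten ideal exactly when a horospherical gradient lies in a Haagerup $L_p$-space of the boundary crossed product. The norm of this gradient gives the constant in the Weyl law. For cocompact lattices we identify the resulting Sobolev space by a strong Schatten condition on off-diagonal corners.
\end{abstract}

\noindent\textbf{Keywords.} Quantized derivative, spectral asymptotics, Kleinian group, Haagerup $L_p$-space

\noindent\textbf{MSC codes.} 58B34, 47B10, 46L52, 22E40

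\section{Introduction}
In Connes' quantized calculus \cite{C94}, an algebra acts on a Hilbert space together with a self-adjoint unitary $F$, and the derivative of an element $x$ is $\qd x=[F,x]$. Two questions arise in every example. For which $x$ does $\qd x$ belong to the critical weak Schatten ideal? Do the singular values $\mu(n,\qd x)$ then obey a Weyl law, and what does its constant measure?

On $\R^d$, $d\ge2$, with $F$ the sign of the Dirac operator, the answers are due to Connes--Sullivan--Teleman \cite{CST} and Frank--Sukochev--Zanin \cite{FSZ}. For real-valued $f$,
\begin{equation}\label{euclid}
\qd f\in\cL_{d,\infty}\iff f\in\dot W^1_d(\R^d),\qquad
\lim_{n\to\infty}n^{1/d}\mu(n,\qd f)=c_d\|\nabla f\|_d.
\end{equation}
McDonald--Sukochev--Xiong \cite{MSX19,MSX20} carried the characterization over to quantum tori and quantum Euclidean spaces. The Weyl law was obtained by Sukochev--Xiong--Zanin \cite{SXZ} for quantum tori and by Tian \cite{Tian} for $\R^d_\theta$ with $\det\theta\ne0$. Pang--Wang--Zhang \cite{PWZ} have since extended Tian's underlying asymptotic formula to every $\theta$, and McDonald--Xiong--Zhang \cite{MXZ} have allowed coefficients in any semifinite von Neumann algebra. Ponge \cite{Ponge} has developed a general theory of Weyl laws for finitely summable spectral triples.

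These results rest on a finitely summable Dirac operator $\mathcal D$, and $\qd x$ is compared with a multiple of $|\mathcal D|^{-1}$. That approach is confined by a theorem of Connes \cite{C89}: the reduced $C^*$-algebra of a non-amenable group has no finitely summable spectral triple. Yet discrete subgroups of rank-one Lie groups provide some of the original finitely summable Fredholm modules \cite[Section IV.5]{C94}, \cite{Kas}. Their twisted algebras are the negatively curved counterparts of quantum tori, and they occur in the quantum Hall effect on the hyperbolic plane \cite{CHMM}.

For such groups, Emerson--Nica \cite{EN} estimated summability exponents over the group algebra. Goffeng--Rennie--Usachev \cite{GRU} recovered Patterson--Sullivan measures and KMS states on boundary crossed products from heat traces. The trace theorem of \cite{CSZ} concerns functions on a limit set rather than the group algebra. To our knowledge, neither half of \eqref{euclid} was known for these modules. We prove both.

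\subsection{Main results}
Let $\F\in\{\R,\C,\mathbb H\}$ and $d\ge2$, and let $G$ be $SO_0(1,d)$, $SU(1,d)$ or $Sp(1,d)$ accordingly. It acts projectively on the closed unit ball $\Bc$ of $\F^d$. The invariant distance $\rho$ on the open ball is normalized by $\rho(o,z)=\operatorname{artanh}|z|$, where $o=0$. We put $|g|=\rho(o,go)$ and $\be=(1,0,\dots,0)$, and $K$ denotes the stabilizer of $o$.

\begin{defi}
A non-elementary discrete subgroup $\Gamma\subset G$ is \emph{admissible} if its Bowen--Margulis--Sullivan measure is finite and its limit set $\Lambda$ lies in no affine $\F$-line.
\end{defi}
The first condition holds for all geometrically finite groups \cite{Sul,CI}, and the second is automatic when $\F=\R$. Every lattice is admissible. Let $\delta$ be the critical exponent of $\Gamma$. For lattices, $\delta=(d+1)\dim_\R\F-2$. By a theorem of Roblin recalled below,
\[
c_\Gamma=\lim_{R\to\infty}e^{-\delta R}\#\{h\in\Gamma:|h|\le R\}
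\]
exists in $(0,\infty)$. Let $\nu$ be the Patterson--Sullivan probability measure at $o$. We use the same letter for its lift to $K$ under $k\mapsto k\be$, with Haar measure on the fibres.

Fix a normalized $2$-cocycle $\sigma:\Gamma\times\Gamma\to\mathbb T$. We identify an arbitrary function $x:\Gamma\to\C$ with the matrix
\[
x_{h,h'}=\sigma(h,h^{-1}h')\,x(h^{-1}h'),\qquad h,h'\in\Gamma.
\]
The finitely supported functions form the twisted group algebra $\C_\sigma\Gamma$, whose norm closure on $\ell_2(\Gamma)$ is $C^*_\sigma(\Gamma)$. A function $f$ on the ball acts on $\ell_2(\Gamma)$ as multiplication by $f(ho)$.

Let $\gamma:\F^d\to M_{N_d}(\C)$ be Clifford multiplication on spinors. Thus $\gamma$ is real-linear, $\gamma(v)^*=\gamma(v)$ and $\gamma(v)^2=|v|^2$. Choose $\phi\in C^\infty(\Bc,\F^d)$ with $\phi(z)=z/|z|$ on $\Gamma o\setminus\{o\}$ and $\phi(o)=\be$. The dual Dirac module on $\C^{N_d}\otimes\ell_2(\Gamma)$ is given by
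\[
F=\gamma(\phi),\qquad \qd x=[F,1\otimes x]
=\big(\gamma(\phi(ho)-\phi(h'o))\,x_{h,h'}\big)_{h,h'\in\Gamma}.
\]
For $\mathbb Z^d$ acting on $\R^d$, the same recipe gives the sign of the Dirac operator of a quantum torus.

We next describe the gradient. Write $z=(z_1,\hat z)\in\F\times\F^{d-1}$ and set
\[
y(z)=\hat z(1-z_1)^{-1},\qquad Y_k(z)=y(k^{-1}z),\quad k\in K.
\]
For $\F=\R$, $Y_k$ is the horizontal coordinate of an upper half-space model with $k\be$ at infinity. Let $Y_{k,j}$ be its real components, and let $\gamma_j$ be the images under $\gamma$ of the corresponding basis of $\{0\}\times\F^{d-1}$. Put $\partial_jx(k)=[Y_{k,j},x]$, $\nabla x=\sum_j\gamma_j\otimes\partial_jx$, and
\begin{equation}\label{seminorm}
|||x|||=\Big(\int_K\tr\big(|\nabla x(k)|^\delta\big)_{1,1}\,d\nu(k)\Big)^{1/\delta},
\end{equation}
where the subscript denotes the diagonal entry at the identity of $\Gamma$. Section \ref{calculus} gives \eqref{seminorm} its precise meaning as a norm in the Haagerup $L_\delta$-space of a crossed product $\cM=L_\infty(K,\nu)\rtimes_\sigma\Gamma$. The Sobolev space $\W$ consists of those $x$ for which every $\partial_jx$ lies in $L_\delta(\cM)$. For lattices, $\cM$ is a factor of type $\mathrm{III}_1$.

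\begin{thm}\label{main1}
Let $\Gamma$ be admissible with $\delta>1$. For every function $x:\Gamma\to\C$,
\[
\qd x\in\cL_{\delta,\infty}\iff x\in\W.
\]
In this case $\|\qd x\|_{\delta,\infty}\asymp|||x|||$, and
\[
\lim_{n\to\infty}n^{1/\delta}\mu(n,\qd x)=\kappa_\Gamma|||x|||,
\qquad \kappa_\Gamma=2c_\Gamma^{1/\delta}.
\]
\end{thm}
In particular, every continuous normalized trace on $\cL_{1,\infty}$ takes the value $\kappa_\Gamma^\delta|||x|||^\delta$ on $|\qd x|^\delta$. Also, $\mu(n,\qd x)=o(n^{-1/\delta})$ forces $\qd x=0$, which is the analogue of the Janson--Wolff cut-off \cite{JW}. For hyperbolic three-manifolds every term can be computed.

\begin{cor}\label{three}
Let $\Gamma\subset SO_0(1,3)$ be a lattice whose quotient has hyperbolic volume $V$. Then $\qd x\in\cL_{2,\infty}$ if and only if $\sum_s|s|\,|x(s)|^2<\infty$, and in this case
\[
\lim_{n\to\infty}n\,\mu(n,\qd x)^2
=\frac{8\pi}{V}\sum_{s\in\Gamma,\ |s|>0}\big(|s|\coth|s|-1\big)|x(s)|^2.
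\]
\end{cor}

Our second result covers quantized differential forms. A \emph{form of degree} $r\ge1$ is a finite sum $Q$ of products $b_0\qd x_1\,b_1\cdots\qd x_r\,b_r$ with $b_i\in C^*_\sigma(\Gamma)$ and $x_i\in\W$. Its symbol $\sym(Q)$ is obtained by replacing each $\qd$ by $\nabla$.

\begin{thm}\label{main2}
Let $\Gamma$ be admissible with $\delta>1$. Every form $Q$ of degree $r$ satisfies
\begin{equation}\label{formlaw}
\lim_{n\to\infty}n^{r/\delta}\mu(n,Q)
=\kappa_\Gamma^r\,\|\sym(Q)\|_{L_{\delta/r}(M_{N_d}(\C)\otimes\cM)}.
\end{equation}
\end{thm}

The third result describes $\W$ without derivatives. For $U\subset\Bc$, let $P_U$ be the projection onto $\ell_2(\{h:ho\in U\})$.

\begin{thm}\label{main3}
Let $\Gamma$ be admissible and convex cocompact, with $\delta\ge2$. Then $\qd x\in\cL_{\delta,\infty}$ if and only if $P_UxP_V\in\cL_\delta$ for all disjoint closed sets $U,V\subset\Bc$.
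\end{thm}
A weak Schatten condition is thus equivalent to a strong one with the same exponent. The latter involves only the Gromov compactification of $\Gamma$ and the number $\delta$.

\begin{remark}
The hypothesis $\delta>1$ plays the role of $d\ge2$ in \eqref{euclid}. Among lattices it excludes only the Fuchsian ones. We do not obtain a characterization when $\delta\le1$. We do prove \eqref{formlaw} on $\C_\sigma\Gamma$ for every $\delta$ (Theorem \ref{special}), and a Weyl law for closed surface groups when the corners are trace class (Proposition \ref{surface}).
\end{remark}

The proofs need substitutes for the Cwikel estimates and zeta functions used in \cite{Tian}. The upper bound comes from an exact formula that rebuilds $\qd x$ from $\nabla x$ by averaging over horospheres. The Weyl law comes from rescaling $\qd x$ around distant orbit points, where it converges to $\nabla x$. Theorem \ref{main3} needs, in addition, an almost orthogonality between scales. It is modelled on Wolff's inequality in potential theory \cite{HW}.

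Section \ref{prelim} collects background and constructs $\W$. Section \ref{commutator} proves the upper bound, and Section \ref{sec-special} the Weyl law on $\C_\sigma\Gamma$. Theorems \ref{main1} and \ref{main2} and Corollary \ref{three} are proved in Section \ref{general}, and Theorem \ref{main3} in Section \ref{equiv}.

\medskip\noindent\textbf{Notation:} The group $\Gamma$ is always admissible. Implicit constants may depend on $\Gamma$ and on fixed auxiliary parameters. We write $\tr$ for the matrix trace and $\chi_E$ for an indicator function.

\section{Preliminaries}\label{prelim}
\subsection{Singular values and Schur multipliers}
For an operator $T$ that is measurable with respect to a semifinite trace $\tau$, put $\nn(\lambda,T)=\tau(\chi_{(\lambda,\infty)}(|T|))$ and $\|T\|_{p,\infty}^p=\sup_{\lambda>0}\lambda^p\nn(\lambda,T)$. We have
\begin{equation}\label{kyfan}
\nn(\lambda+\lambda',S+T)\le\nn(\lambda,S)+\nn(\lambda',T),\qquad\lambda,\lambda'\ge0.
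\end{equation}
For $\tau=\Tr$ the associated spaces are $\cL_p$ and $\cL_{p,\infty}$, and $n^{1/p}\mu(n,T)\to a$ is equivalent to $\lambda^p\nn(\lambda,T)\to a^p$ as $\lambda\to0$. We use the H\"older inequality, and the fact that $L_{p,\infty}$ is a real interpolation space between $L_q$ and $L_\infty$ for $1\le q<p<\infty$. See \cite{FK,PX}.

\begin{lem}[{\cite[Section 11.6]{BS}}]\label{limit}
If $T_i\to T$ in $\cL_{p,\infty}$ and $n^{1/p}\mu(n,T_i)\to a_i$ for each $i$, then $(a_i)$ converges and $n^{1/p}\mu(n,T)\to\lim_ia_i$.
\end{lem}

For a function $q$ on $\Bc^2$, write $q\bullet T=(q(ho,h'o)T_{h,h'})$. Let $\mathsf e_\alpha(z)=e^{{\rm i}\langle\alpha,z\rangle}$, where $\alpha$ runs over the integer points of the real vector space $\F^d$. Extending a smooth $q$ to a periodic function gives, for every $M$,
\begin{equation}\label{fourier}
q(z,\zeta)=\sum_{\alpha,\beta}c_{\alpha\beta}\,\mathsf e_\alpha(z)\mathsf e_\beta(\zeta),
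\qquad|c_{\alpha\beta}|\lesssim_M\|q\|_{C^M}(1+|\alpha|+|\beta|)^{-M}.
\end{equation}
So a bounded subset of $C^\infty(\Bc^2)$ acts uniformly boundedly on $\cL_p$, $1\le p\le\infty$.

\subsection{Hyperbolic geometry}
The action of $G$ is defined by identifying $z$ with the line $(1,z)\F$. The group $K$ acts by maps $z\mapsto uzc^{-1}$, with $u$ unitary and $c$ a unit scalar. These maps are orthogonal and send $\F$-lines to $\F$-lines. If $k\be=\be$, then $y\circ k$ is $y$ followed by an orthogonal map.

Let $G=KAN$ be the Iwasawa decomposition in which $AN$ fixes $\be$ and $A=\{a_t\}$, $a_to=\be\tanh t$. The group $N$ fixes the null vector $(1,\be)$ and acts trivially on its orthogonal complement modulo $(1,\be)\F$. Hence
\begin{equation}\label{covar}
y(a_tz)=e^ty(z),\qquad y(nz)=y(z)+y(no)\quad(n\in N).
\end{equation}
A direct computation gives
\begin{equation}\label{boost}
a_{-r}z=-\be+\frac1{\cosh r}\big(e^{-r}(1+z_1),\hat z\big)(1-z_1\tanh r)^{-1},
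\qquad |1-z_1\tanh r|\ge\tfrac12|z-a_ro|^2.
\end{equation}

Let $[z,\zeta]$ denote a geodesic, and let $O_r(v)=\{z\in\Bc:\rho(vo,[o,z])\le r\}$ be the shadow of $vo$. The first two facts below are standard. The third follows from \eqref{boost} and $G=KAK$.
\begin{itemize}
\item[(H1)] If $|z-\zeta|\ge\varepsilon$, then $\rho(o,[z,\zeta])\le r(\varepsilon)$. In particular, $|z-v^{-1}o|\ge\varepsilon$ implies $vz\in O_{r(\varepsilon)}(v)$.
\item[(H2)] Fix $r$. The Euclidean diameter of $O_r(v)$ is $O(e^{-|v|})$. If $O_r(v)$ meets $O_r(w)$ and $|v|\le|w|$, then $\rho(vo,[o,wo])=O(1)$ and $|w^{-1}v|=|w|-|v|+O(1)$. Thus, when $v\in\Gamma$ and $|v|$ ranges over an interval of bounded length, each shadow meets boundedly many others.
\item[(H3)] On $\{z:|z-v^{-1}o|\ge\varepsilon\}$, the map $z\mapsto e^{|v|}(vz-vo)$ and each of its derivatives are bounded uniformly in $v\in G$.
\end{itemize}
The Busemann function is $\beta_\xi(z,\zeta)=\lim_{p\to\xi}(\rho(z,p)-\rho(\zeta,p))$.

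We use two deep results. The first is \cite[Th\'eor\`eme 4.1.1]{Rob}. Its hypothesis that the length spectrum is non-arithmetic holds by \cite{Kim}.

\begin{thm}[Roblin]\label{roblin}
There is $c_\Gamma\in(0,\infty)$ such that
\[
e^{-\delta R}\sum_{h\in\Gamma,\ |h|\le R}f(ho)\longrightarrow c_\Gamma\int f\,d\nu,\qquad f\in C(\Bc).
\]
Here $\nu$ has support $\Lambda$ and satisfies $d(h_*\nu)(\xi)=e^{\delta\beta_\xi(o,ho)}d\nu(\xi)$ for $h\in\Gamma$.
\end{thm}

The second is the weak amenability of $G$ \cite{CH}, restricted to $\Gamma$.

\begin{thm}[Cowling--Haagerup]\label{weakam}
There are finitely supported functions $\vartheta_i$ on $\Gamma$, tending to $1$ pointwise, such that the Schur multipliers $(\vartheta_i(h^{-1}h'))_{h,h'}$ are uniformly bounded on $\cL_\infty$.
\end{thm}
By duality and interpolation, these multipliers are uniformly bounded on $\cL_p$ for $p\ge1$ and on $\cL_{p,\infty}$ for $p>1$. They send $\qd x$ to $\qd(\vartheta_ix)$, where $\vartheta_ix$ is the pointwise product.

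\subsection{The space of horospheres: algebra}
Let $\Omega=G/N$, with coordinates $\omega=ka_tN\leftrightarrow(k,t)\in K\times\R$. Put $\xi(\omega)=k\be$ and $t(\omega)=t$. The action of $\Gamma$ satisfies
\begin{equation}\label{height}
\xi(h\omega)=h\xi(\omega),\qquad t(h^{-1}\omega)=t(\omega)-\beta_{\xi(\omega)}(o,ho).
\end{equation}
It therefore preserves the Burger--Roblin measure $d\fm=\delta e^{\delta t}\,dt\,d\nu(k)$.

Define unitaries on $\ell_2(\Gamma)$ by $(L(v)f)(vh)=\overline{\sigma(v,h)}f(h)$. By the cocycle identity, they commute with every matrix $x$. We realize the twisted crossed product $L_\infty(\Omega,\fm)\rtimes_\sigma\Gamma$ and its faithful normal semifinite trace as
\[
\cN=\big\{T\in L_\infty(\Omega)\bar\otimes\cL_\infty(\ell_2\Gamma):
T(v\omega)=L(v)T(\omega)L(v)^*\big\},\qquad
\tau(T)=\int_\Omega T(\omega)_{1,1}\,d\fm.
\]
It is generated by the constant fields $x\in\C_\sigma\Gamma$ and the diagonal fields $\pi(f)(\omega)_{h,h}=f(h^{-1}\omega)$. We also write $\tau$ for $\tr\otimes\tau$.

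By the Cauchy--Schwarz inequality, each entry map $T\mapsto T_{h,h'}$ extends continuously from $L_1(\cN)+\cN$ to $(L_1+L_\infty)(\Omega)$. The entries determine $T$. Indeed, if they vanish and $\fm(E)<\infty$, then $\pi(\chi_E)T\in L_1(\cN)$ annihilates a weak$^*$ dense subalgebra and is zero.

\subsection{The space of horospheres: calculus}\label{calculus}
The automorphisms $(\theta_sT)(k,t)=T(k,t+s)$ of $\cN$ satisfy $\tau\circ\theta_s=e^{-\delta s}\tau$. By Takesaki duality, $\cN$ is the continuous core of their fixed point algebra $\cM=L_\infty(K,\nu)\rtimes_\sigma\Gamma$. If $\Gamma$ is a lattice, it acts essentially freely on $G/N$, and ergodically by Moore's theorem. Then $\cN$ is a factor, so $\cM$ is a factor of type $\mathrm{III}_1$.

Haagerup's space $L_p(\cM)$ consists of the $\tau$-measurable operators with $\theta_sT=e^{-\delta s/p}T$. Such an operator disintegrates as $T(k,t)=e^{-\delta t/p}T(k)$. Integration in $t$ gives
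\begin{equation}\label{haagerup}
\nn(\lambda,T)=\lambda^{-p}\|T\|_{L_p(\cM)}^p,\qquad
\|T\|_{L_p(\cM)}^p=\int_K\big(|T(k)|^p\big)_{1,1}\,d\nu(k).
\end{equation}
Thus $L_p(\cM)$ is a closed subspace of $L_{p,\infty}(\cN)$. For $1<p<\infty$ it is a reflexive Banach space \cite{FK,PX}.

For $\omega=(k,t)$, put $Y_\omega=e^{-t}Y_k$ and
\begin{equation}\label{partial}
\partial_jx(\omega)_{h,h'}=\big(Y_{\omega,j}(ho)-Y_{\omega,j}(h'o)\big)x_{h,h'}.
\end{equation}
By \eqref{covar}, $Y_\omega(z)-Y_\omega(\zeta)=y(g^{-1}z)-y(g^{-1}\zeta)$ whenever $\omega=gN$. So the field \eqref{partial} is equivariant. If $x$ is supported at one point $s$, then $\partial_jx=\pi(f)x$ with $f(k,t)=-e^{-t}Y_{k,j}(so)$. Hence $\partial_j$ is a derivation from $\C_\sigma\Gamma$ into $L_\delta(\cM)$, for any $\delta>0$.

\begin{defi}
Let $\delta>1$. A function $x:\Gamma\to\C$ belongs to $\W$ if, for each $j$, the functions \eqref{partial} are the entries of an element of $L_\delta(\cM)$. We set $|||x|||=\|\nabla x\|_{L_\delta(M_{N_d}(\C)\otimes\cM)}$.
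\end{defi}
By \eqref{haagerup}, this agrees with \eqref{seminorm}. As in \cite[Section 7]{Tian}, the identity $\gamma_j\nabla x+\nabla x\,\gamma_j=2\otimes\partial_jx$ shows that $|||x|||\asymp\sum_j\|\partial_jx\|_{L_\delta(\cM)}$.

\section{Commutator estimates}\label{commutator}
This section proves the sufficiency part of Theorem \ref{main1}.

\begin{thm}\label{upper}
If $\delta>1$ and $x\in\W$, then $\qd x\in\cL_{\delta,\infty}$ and $\|\qd x\|_{\delta,\infty}\lesssim|||x|||$.
\end{thm}

The first lemma compares the traces $\Tr$ and $\tau$. It is a variant of the upper bound in Sullivan's shadow lemma.

\begin{lem}\label{transport}
For $\varepsilon>0$, $l\in\R$ and measurable $f:\Omega\to[0,\infty]$,
\[
\int_{K\times[l,l+1]}\ \sum_{h:\,|ho-\xi(\omega)|\ge\varepsilon}f(h^{-1}\omega)\,d\fm(\omega)
\le C_\varepsilon\int_\Omega f\,d\fm.
\]
\end{lem}
\begin{proof}
By invariance of $\fm$, it suffices to bound, uniformly in $\omega$, the number of $h$ with $t(h\omega)\in[l,l+1]$ and $|ho-h\xi|\ge\varepsilon$, where $\xi=\xi(\omega)$. By (H1), for such an $h$ the point $h^{-1}o$ is within $r(\varepsilon)$ of some $p\in[o,\xi]$. By \eqref{height},
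\[
\rho(o,p)=\beta_\xi(o,h^{-1}o)+O(1)=t(\omega)-l+O(1).
\]
So all these points $h^{-1}o$ lie in one ball of bounded radius. The number of such $h$ is bounded because $\Gamma$ is discrete.
\end{proof}

An \emph{$\varepsilon$-kernel} is a Borel function $q$ on $\Bc^2\times K$ with two properties: the family $\{q(\cdot,\cdot,k)\}_k$ is bounded in $C^\infty(\Bc^2)$, and $q(z,\zeta,k)=0$ whenever $|z-k\be|<\varepsilon$ or $|\zeta-k\be|<\varepsilon$. For $T\in L_1(\cN)+\cN$, define
\[
\Op_q(T)_{h,h'}=\int_K\int_0^1q(ho,h'o,k)\,e^t\,T(k,t)_{h,h'}\,dt\,d\nu(k).
\]

\begin{lem}\label{op}
The map $\Op_q$ is bounded from $\cN$ to $\cL_\infty$, and from $L_{p,\infty}(\cN)$ to $\cL_{p,\infty}$ for $1<p<\infty$.
\end{lem}
\begin{proof}
The first claim follows from \eqref{fourier}. Let $P_k$ be the projection associated with $\{z:|z-k\be|\ge\varepsilon\}$. For $0\le T\in\cN$, \eqref{fourier} and Lemma \ref{transport} with $f=T_{1,1}$ give
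\[
\|\Op_q(T)\|_1\lesssim\int_{K\times[0,1]}\Tr\big(P_kT(\omega)P_k\big)\,d\fm\lesssim\tau(T).
\]
Decomposing into positive operators and using density, we see that $\Op_q:L_1(\cN)\to\cL_1$ is bounded. Interpolation finishes the proof.
\end{proof}

The next lemma recovers the difference of two points from their horizontal coordinates. Define real-linear maps from $\F^d$ to $\F^{d-1}$ by
\[
E(z,\zeta)v=(\hat v+y(\zeta)v_1)(1-z_1)^{-1},\qquad
E_k(z,\zeta)=E(k^{-1}z,k^{-1}\zeta)k^{-1}.
\]
They are smooth in $z,\zeta\in\Bc\setminus\{k\be\}$. Since $(y(z)-y(\zeta))(1-z_1)=\hat z-\hat\zeta+y(\zeta)(z_1-\zeta_1)$, we have
\begin{equation}\label{difference}
Y_k(z)-Y_k(\zeta)=E_k(z,\zeta)(z-\zeta),\qquad\ker E_k(z,\zeta)=(k\be-\zeta)\F.
\end{equation}
Fix a smooth nondecreasing function $\chi$ equal to $0$ on $[0,1]$ and to $1$ on $[2,\infty)$. Put $\chi_\varepsilon(z,\zeta,k)=\chi(|z-k\be|/\varepsilon)\chi(|\zeta-k\be|/\varepsilon)$.

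\begin{lem}\label{gram}
For some $\varepsilon>0$, the smooth real matrix function
\[
\Sigma_\varepsilon(z,\zeta)=\int_K\chi_\varepsilon(z,\zeta,k)\,E_k(z,\zeta)^{\mathsf T}E_k(z,\zeta)\,d\nu(k)
\]
is positive definite everywhere on $\Bc^2$.
\end{lem}
\begin{proof}
The matrices increase as $\varepsilon$ decreases. By compactness, it is enough to treat one pair $(z,\zeta)$. Suppose that every $\Sigma_\varepsilon(z,\zeta)$ is singular. Their kernels are nested, so they share a vector $v\ne0$. By \eqref{difference}, $\nu$-almost every point of $\Lambda\setminus\{z,\zeta\}$ lies on the line $\zeta+v\F$. The set $\Lambda$ is the support of $\nu$ and has no isolated points. Hence $\Lambda\subset\zeta+v\F$, contrary to admissibility.
\end{proof}

\begin{proof}[Proof of Theorem \ref{upper}]
Write $\phi(z)-\phi(\zeta)=\Phi(z,\zeta)(z-\zeta)$, where $\Phi$ is the average of the differential of $\phi$ along the Euclidean segment. The entries $q_{ij}$ of the matrix $\chi_\varepsilon\Phi\Sigma_\varepsilon^{-1}E_k^{\mathsf T}$ are $\varepsilon$-kernels. By \eqref{difference}, the real components of $\phi$ satisfy
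\[
\phi_i(z)-\phi_i(\zeta)=\sum_j\int_Kq_{ij}(z,\zeta,k)\big(Y_{k,j}(z)-Y_{k,j}(\zeta)\big)\,d\nu(k).
\]
Comparing entries, we obtain the exact formula
\[
[\phi_i,x]=\sum_j\Op_{q_{ij}}(\partial_jx).
\]
Now apply Lemma \ref{op} and \eqref{haagerup}.
\end{proof}

\section{Spectral asymptotics---a special case}\label{sec-special}
In this section $\delta>0$ is arbitrary, and constants may depend on $Q$.

\begin{thm}\label{special}
Formula \eqref{formlaw} holds if all the elements $b_i,x_i$ occurring in $Q$ belong to $\C_\sigma\Gamma$.
\end{thm}

Write $h\in\Gamma$ as $h=k'_ha_{-|h|}k_h^{-1}$ with $k_h,k'_h\in K$, and put $\omega_{h,R}=(k_h,|h|-R)$. The point $h^{-1}o$ lies on the ray $[o,k_h\be]$. Let $\Psi\in C_c(\Omega)$ depend only on $\xi(\omega)$ and $t(\omega)$. Theorem \ref{roblin} and approximation by step functions of $t$ give
\begin{equation}\label{equidist}
\lim_{R\to\infty}e^{-\delta R}\sum_{h\in\Gamma}\Psi(\omega_{h,R})=c_\Gamma\int_\Omega\Psi\,d\fm.
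\end{equation}

\begin{lem}\label{blowup}
Fix $s,s'\in\Gamma$. Then $\phi(hso)-\phi(hs'o)=O(e^{-|h|})$. Moreover, with $\omega=\omega_{h,R}$,
\[
\tfrac12e^R\big(\phi(hso)-\phi(hs'o)\big)=k'_h\big(0,Y_\omega(so)-Y_\omega(s'o)\big)+o(1),
\qquad|hs|-R=t(s^{-1}\omega)+o(1)
\]
as $R\to\infty$, uniformly while $|h|-R$ stays in a bounded set.
\end{lem}
\begin{proof}
Applying \eqref{boost} to $z=k_h^{-1}so$ gives
\[
hso=k'_h\big(-\be+2e^{-|h|}(0,Y_{k_h}(so))\big)+O(e^{-2|h|}).
\]
This vector has length $1+O(e^{-2|h|})$, so $\phi(hso)$ has the same expansion. This proves the assertions on $\phi$. Finally,
\[
|hs|-|h|=\rho(so,h^{-1}o)-\rho(o,h^{-1}o)=-\beta_{k_h\be}(o,so)+o(1),
\]
and \eqref{height} gives the last assertion.
\end{proof}

Put $Q_R=(e^R/2)^rQ$ and $S=\sym(Q)$. The $(h,h')$ entries of both vanish unless $h^{-1}h'$ lies in a fixed finite set, and
\begin{equation}\label{size}
\|(Q_R)_{h,h'}\|\lesssim e^{-r(|h'|-R)},\qquad
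\|S(\omega)_{h,h'}\|\lesssim e^{-r\,t(h'^{-1}\omega)}.
\end{equation}
For a real function $w\in C_c(\R)$, let $W_R$ be multiplication by $w(|h|-R)$, and let $W=\pi(w\circ t)$.

\begin{lem}\label{moments}
For all but countably many $\lambda>0$,
\[
\lim_{R\to\infty}e^{-\delta R}\,\nn(\lambda,Q_RW_R)=c_\Gamma\,\nn(\lambda,SW).
\]
\end{lem}
\begin{proof}
By \eqref{size}, the operators $Q_RW_R$ are uniformly bounded, and $SW$ is bounded with support of finite trace. Weight the distributions of their singular values by $\lambda^2$. By the Weierstrass theorem, it suffices to prove that for every integer $m\ge1$,
\begin{equation}\label{moment}
e^{-\delta R}\Tr|Q_RW_R|^{2m}\longrightarrow c_\Gamma\,\tau(|SW|^{2m}).
\end{equation}

Expand $\tr(|Q_RW_R|^{2m})_{h,h}$ over closed paths $h,hs_1,hs_2,\dots,h$. The sequences $(s_i)$ range over a finite set independent of $h$. Each term is a product of three kinds of factors:
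\begin{itemize}
\item[(i)] entries of elements of $\C_\sigma\Gamma$ along the path;
\item[(ii)] values $w(|hs_i|-R)$, among them $w(|h|-R)$;
\item[(iii)] the trace of a product of $2mr$ matrices $\gamma\big(\frac12e^R(\phi(hs_io)-\phi(hs_{i+1}o))\big)$.
\end{itemize}
The product (i) does not depend on $h$, because $x_{hs,hs'}=\overline{\sigma(h,s)}\sigma(h,s')x_{s,s'}$ and the path is closed. By the anticommutation relations, the trace of a product of an even number of matrices $\gamma(v_i)$ is a polynomial in the inner products of the $v_i$. So the rotation $k'_h$ of Lemma \ref{blowup} does not affect (iii).

The function $\Psi(\omega)=\tr(|SW|^{2m}(\omega))_{1,1}$ has the same expansion over paths. Lemma \ref{blowup} therefore gives
\[
\tr(|Q_RW_R|^{2m})_{h,h}=\Psi(\omega_{h,R})+o(1)
\]
uniformly in $h$. Both the left side and $\Psi(\omega_{h,R})$ vanish unless $|h|-R\in\operatorname{supp}w$, which leaves $O(e^{\delta R})$ elements $h$. The function $\Psi$ is continuous and compactly supported. By the same orthogonal invariance, it depends only on $\xi$ and $t$. Summing over $h$ and using \eqref{equidist} proves \eqref{moment}.
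\end{proof}

\begin{proof}[Proof of Theorem \ref{special}]
Take $0\le w\le1$ with $w=1$ on $[-L,L]$, where $L$ is large. By \eqref{size}, $Q_R(1-W_R)$ is the sum of an operator of rank $O(e^{\delta(R-L)})$ and an operator of norm at most $\varepsilon_L=Ce^{-rL}$. Likewise, $S(1-W)$ is the sum of an operator whose support has trace $O(e^{-\delta L})$ and an operator of norm at most $\varepsilon_L$. By \eqref{kyfan} and Lemma \ref{moments}, every limit point of $e^{-\delta R}\nn(1,Q_R)$ lies between
\[
c_\Gamma\nn(1+2\varepsilon_L,S)-Ce^{-\delta L}\quad\text{and}\quad
c_\Gamma\nn(1-2\varepsilon_L,S)+Ce^{-\delta L}.
\]
Let $L\to\infty$. By \eqref{haagerup}, $e^{-\delta R}\nn(1,Q_R)\to c_\Gamma\|S\|_{\delta/r}^{\delta/r}$. With $\lambda=(2e^{-R})^r$, this says that $\lambda^{\delta/r}\nn(\lambda,Q)\to2^\delta c_\Gamma\|S\|_{\delta/r}^{\delta/r}$, which is \eqref{formlaw}.
\end{proof}

\section{Spectral asymptotics---general case}\label{general}
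Assume $\delta>1$. A single argument gives both the necessity of the Sobolev condition and the density of the group algebra.

\begin{prop}\label{dense}
If $\qd x\in\cL_{\delta,\infty}$, then $x\in\W$ and $|||x|||\lesssim\|\qd x\|_{\delta,\infty}$. Moreover, there are $x_i\in\C_\sigma\Gamma$ such that $x_i\to x$ pointwise and $|||x-x_i|||\to0$.
\end{prop}
\begin{proof}
By Theorems \ref{special} and \ref{weakam},
\[
\kappa_\Gamma|||\vartheta_ix|||\le\|\qd(\vartheta_ix)\|_{\delta,\infty}\lesssim\|\qd x\|_{\delta,\infty}.
\]
Since $L_\delta(\cM)$ is reflexive, a subsequence of $(\partial_j(\vartheta_ix))_j$ converges weakly. By Mazur's lemma, there are finite convex combinations $x_i$ of $\{\vartheta_{i'}x:i'\ge i\}$ such that each $\partial_jx_i$ converges in norm to some $T_j\in L_\delta(\cM)$. The entry maps are continuous and $x_i\to x$ pointwise. So $T_j$ has the entries \eqref{partial}, and all the assertions follow.
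\end{proof}

\subsection{Proof of Theorems \ref{main1} and \ref{main2}}
Theorem \ref{upper} and Proposition \ref{dense} give the characterization and the equivalence of semi-norms. They also show that for each $x\in\W$ there are $x_i\in\C_\sigma\Gamma$ with $\qd x_i\to\qd x$ in $\cL_{\delta,\infty}$ and $\nabla x_i\to\nabla x$ in $L_\delta$.

Given a form $Q$, approximate its differentiated factors in this way, and its coefficients in operator norm by elements of $\C_\sigma\Gamma$. By the H\"older inequality, the resulting forms converge to $Q$ in $\cL_{\delta/r,\infty}$, and their symbols converge to $\sym(Q)$ in $L_{\delta/r}$. Theorem \ref{special} and Lemma \ref{limit} now give \eqref{formlaw}. The case $Q=\qd x$ completes Theorem \ref{main1}.\qed

\subsection{Proof of Corollary \ref{three}}
First let $\Gamma$ be any admissible group with $\delta=2$. For $x\in\C_\sigma\Gamma$, formula \eqref{haagerup} applied to $(\nabla x)^*$ gives
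\begin{equation}\label{plancherel}
|||x|||^2=N_d\sum_{s\in\Gamma}|x(s)|^2\int_K|Y_k(so)|^2\,d\nu(k).
\end{equation}
This extends to $\W$ by Proposition \ref{dense}. Conversely, if the right side is finite, the truncations of $x$ form a Cauchy sequence for $|||\cdot|||$, and hence $x\in\W$.

For a lattice in $SO_0(1,3)$, we have $N_d=2$ and $\nu$ is the Haar measure. With $b=\tanh|s|>0$,
\[
\int_K|Y_k(so)|^2\,d\nu(k)=\frac12\int_{-1}^1\frac{b^2(1-u^2)}{(1-bu)^2}\,du
=2\big(|s|\coth|s|-1\big).
\]
This is comparable to $|s|$ on $\Gamma$. The number of $h$ with $|h|\le R$ is asymptotic to the volume $\pi(\sinh2R-2R)$ of a ball divided by $V$ \cite{LP}. Hence $c_\Gamma=\pi/(2V)$ and $\kappa_\Gamma^2=2\pi/V$. Theorem \ref{main1} gives the result.\qed

\section{Equivalence of semi-norms on $\W$}\label{equiv}
For $\varepsilon>0$, put
\[
[x]_\varepsilon=\sup\{\|P_UxP_V\|_\delta:\operatorname{dist}(U,V)\ge\varepsilon\}.
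\]
Distances between subsets of $\Bc$ are Euclidean throughout this section. Partitioning $\Bc$ into finitely many sets of diameter less than $\varepsilon/3$ bounds $[x]_\varepsilon$ by a fixed finite sum of norms of corners. So the corner condition of Theorem \ref{main3} means that $[x]_\varepsilon<\infty$ for every $\varepsilon$. That theorem therefore follows from Theorem \ref{main1} and the next statement.

\begin{thm}\label{corners}
Let $\delta\ge2$.
\begin{itemize}
\item[\rm(i)] $[x]_\varepsilon\lesssim_\varepsilon|||x|||$ for every $\varepsilon>0$ and $x\in\W$.
\item[\rm(ii)] If $\Gamma$ is convex cocompact, there is $\varepsilon>0$ such that $\|\qd x\|_{\delta,\infty}\lesssim[x]_\varepsilon$ for all $x$.
\end{itemize}
\end{thm}

\subsection{Proof of Theorem \ref{corners}(i)}
Fix disjoint closed sets $U,V$, and take $\varepsilon$ from Lemma \ref{gram}. By that lemma and \eqref{difference},
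\[
b(z,\zeta):=\int_K\chi_\varepsilon\,|Y_k(z)-Y_k(\zeta)|^2\,d\nu(k)\gtrsim|z-\zeta|^2.
\]
Choose a smooth $b_0$ equal to $1/b$ on $U\times V$. Put $q_j=b_0\chi_\varepsilon\,(Y_{k,j}(z)-Y_{k,j}(\zeta))$ and $H_j=\Op_{q_j}(\partial_jx)$. Then $P_UxP_V=\sum_jP_UH_jP_V$, so it suffices to estimate $\|H_j\|_\delta$.

We have $|q_j|\lesssim\varrho(|Y_k(z)-Y_k(\zeta)|)$, where $\varrho(u)=u\chi_{[0,C]}(u)$ for a suitable $C$. For $l\in\mathbb Z$, the Cauchy--Schwarz inequality and Lemma \ref{transport} give
\begin{equation}\label{square}
e^{\delta l}\|\Op_{q_j}(\theta_lT)\|_2^2
\lesssim\int_\Omega\sum_{s\in\Gamma}\varrho\big(e^l|Y_\omega(so)|\big)^2\,|T(\omega)_{1,s}|^2\,d\fm.
\end{equation}
If $\delta=2$, take $l=0$ and $T=\partial_jx$. Since $\int_\R\varrho(e^{-t}u)^2dt\lesssim1$ uniformly in $u\ge0$, the right side is $O(|||x|||^2)$ by \eqref{plancherel}.

If $\delta>2$, equip $\mathcal R=\ell_\infty(\mathbb Z)\bar\otimes\cL_\infty$ with the trace $\sum_le^{\delta l}\Tr$. Consider the map $T\mapsto(\Op_{q_j}(\theta_lT))_l$. It is bounded from $\cN$ to $\mathcal R$ by Lemma \ref{op}. It is bounded from $L_2(\cN)$ to $L_2(\mathcal R)$ by \eqref{square}, because $\sum_l\varrho(e^lu)^2\lesssim1$. Hence it is bounded on $L_{\delta,\infty}$. It sends $\partial_jx$ to $(e^{-l}H_j)_l$, and therefore
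\[
\|H_j\|_\delta^\delta\asymp\sum_{l\in\mathbb Z}e^{\delta l}\,\nn(1,e^{-l}H_j)\lesssim|||x|||^\delta.
\]
This proves (i).\qed

\subsection{Decomposition into scales}\label{scales}
From now on $\Gamma$ is convex cocompact. Every geodesic triangle has a centre, that is, a point within bounded distance of all three sides, and it is unique up to bounded distance. By (H1), $\Gamma$ therefore acts properly on triples of distinct points of $\Bc$.

The orbit $\Gamma o$ is quasiconvex, so any triple of distinct orbit points can be translated until its centre is near $o$. The translated points have bounded Gromov products at $o$, and hence are uniformly separated in $\Bc$. Choose a smooth nonnegative function that equals $1$ on all such triples and vanishes near the diagonals. Divide it by the sum of its $\Gamma$-translates, using a smooth function equal to $1/u$ for $u\ge1$. This gives $\varepsilon>0$ and $\psi\in C^\infty(\Bc^3)$, supported on $3\varepsilon$-separated triples, such that
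\[
\sum_{v\in\Gamma}\psi(v^{-1}z,v^{-1}\zeta,v^{-1}o)=1
\qquad\text{whenever } z,\zeta,o\in\Gamma o\text{ are distinct}.
\]
We may assume $\varepsilon<\operatorname{dist}(o,\Gamma o\setminus\{o\})$, and we abbreviate $[x]=[x]_{\varepsilon/2}$.

Fix a component $\phi_i$. By (H3), the functions
\[
q_v(z,\zeta)=\psi(z,\zeta,v^{-1}o)\,e^{|v|}\big(\phi_i(vz)-\phi_i(v\zeta)\big)
\]
form a bounded subset of $C^\infty(\Bc^2)$. Entrywise,
\begin{equation}\label{whitney}
[\phi_i,x]=B_*+\sum_{v\in\Gamma}B_v,\qquad B_v=e^{-|v|}L(v)(q_v\bullet x)L(v)^*.
\end{equation}
Here $B_*$ consists of the finitely many rows and columns with $ho=o$, and $\|B_*\|_\delta\lesssim[x]$.

Fix $M>\dim_\R\F^d$. A \emph{model sum} is an expression
\[
\sum_{v\in I}c(v)e^{-|v|}A_v,\qquad A_v=L(v)AL(v)^*,\quad A=fxg,\quad|c(v)|\le1,
\]
subject to the following conditions.
\begin{itemize}
\item[(a)] There are closed sets $U_1,U_2,U_3$ at mutual distance at least $\varepsilon$ such that $\operatorname{supp}f\subset U_1$, $\operatorname{supp}g\subset U_2$, and $v^{-1}o\in U_3$ for all $v\in I$.
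\item[(b)] $\|f\|_{C^M}\le1$ and $\|g\|_{C^M}\le1$.
\item[(c)] For each integer $l\ge0$, the shadows $O_{r(\varepsilon)}(v)$ with $v\in I_l=\{v\in I:l\le|v|<l+1\}$ are pairwise disjoint.
\end{itemize}
For any $J\subset\Gamma$, the sum $\sum_{v\in J}B_v$ is a series of model sums with $I\subset J$, whose coefficients decrease rapidly and do not depend on $x$ or $J$. To see this, fix a finite smooth partition of unity on $\Bc$ with supports of diameter less than $\varepsilon$. Use it in the variables $z$ and $\zeta$, and sort the elements $v$ by the position of $v^{-1}o$. The nonzero pieces satisfy (a). Expanding $q_v$ by \eqref{fourier} and normalizing gives (b). By (H2), splitting $I$ into boundedly many subsets gives (c).

For a model sum, let $T_l=\sum_{v\in I_l}c(v)e^{-|v|}A_v$. The matrix $A_v$ is supported in the block $vU_1\times vU_2$. By (H1) and (c), $T_l$ is an orthogonal direct sum. Since $\#I_l\lesssim e^{\delta l}$,
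\begin{equation}\label{onescale}
\|T_l\|_\delta\lesssim[x],\qquad\|T_l\|_\infty\le e^{-l}[x].
\end{equation}
By (a) and properness on triples, the blocks $vU_1\times vU_2$, $v\in I$, have bounded overlap. So any matrices $X_v$ supported in these blocks satisfy
\begin{equation}\label{hs}
\Big\|\sum_{v\in I}X_v\Big\|_2^2\lesssim\sum_{v\in I}\|X_v\|_2^2.
\end{equation}
For $\delta>2$ we need the following replacement for \eqref{hs}. It relies on the fact that all the blocks are cut from one $\Gamma$-invariant matrix.

\begin{lem}\label{orth}
If $\delta>2$, there is $\eta>0$ such that
\[
\|T_lT_{l'}^*\|_{\delta/2}+\|T_l^*T_{l'}\|_{\delta/2}\lesssim e^{-\eta|l-l'|}[x]^2.
\]
\end{lem}
\begin{proof}
Normalize $[x]=1$. Passing to adjoints reduces the second term to the first. By symmetry and \eqref{onescale}, we may assume that $j=l'-l$ is large and positive. Put $D=|A|^{(\delta-2)/2}$, so that $D=P_{U_2}D$. Since $T_l$ and $T_{l'}$ are direct sums,
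\begin{equation}\label{pair}
\big\|T_l|T_{l'}|^{(\delta-2)/2}\big\|_2^2=\Tr\big(|T_l|^2|T_{l'}|^{\delta-2}\big)
\le e^{-2l-(\delta-2)l'}\sum_{v\in I_l,\,w\in I_{l'}}\|A_{w^{-1}v}D\|_2^2.
\end{equation}
Only pairs with $vU_2\cap wU_2\ne\emptyset$ contribute. Let $\mathcal U$ be the set of the corresponding elements $u=w^{-1}v$. Each $u$ comes from $O(e^{\delta l})$ pairs.

We now locate these elements. By (H2), $|u|=j+O(1)$ and $uo$ is within bounded hyperbolic distance of $[o,w^{-1}o]$. So $uo$ is within $O(e^{-j})$ of $U_3$. Apply (H3) to $u^{-1}$. This map has uniformly bounded derivatives on the $\varepsilon/4$-neighbourhood of $U_2$, and it sends $U_2$ to within $O(e^{-j})$ of $u^{-1}o$. As $u^{-1}U_2$ meets $U_2$, we get $\operatorname{dist}(u^{-1}o,U_1)\ge\varepsilon/2$. By (H1), $uU_1\subset O_{r(\varepsilon/2)}(u)$. By (H2), the sets $uU_1$, $u\in\mathcal U$, thus have bounded overlap and lie in the $\varepsilon/2$-neighbourhood $V$ of $U_3$.

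Since $L(u)$ commutes with $x$, we have $A_u=(f\circ u^{-1})\,x\,(g\circ u^{-1})$. On $U_2$, the derivative bounds allow us to write $g\circ u^{-1}=\sum_\alpha b_\alpha(u)\mathsf e_\alpha$ with $\sum_\alpha\sup_u|b_\alpha(u)|\lesssim1$. The Minkowski inequality, the bounded overlap and the H\"older inequality give
\begin{align*}
\sum_{u\in\mathcal U}\|A_uD\|_2^2
&\lesssim\sup_\alpha\sum_{u\in\mathcal U}\|P_{uU_1}xP_{U_2}\mathsf e_\alpha D\|_2^2
\lesssim\sup_\alpha\|P_VxP_{U_2}\mathsf e_\alpha D\|_2^2\\
&\le\|P_VxP_{U_2}\|_\delta^2\,\|A\|_\delta^{\delta-2}\le1.
\end{align*}
Hence the left side of \eqref{pair} is $O(e^{-(\delta-2)j})$.

It remains to estimate $\|T_lT_{l'}^*\|_{\delta/2}=\|T_l|T_{l'}|\|_{\delta/2}$. If $\delta\le4$, the H\"older inequality bounds it by
\[
\big\|T_l|T_{l'}|^{(\delta-2)/2}\big\|_2\,\|T_{l'}\|_\delta^{(4-\delta)/2}.
\]
If $\delta>4$, apply the three lines theorem to $z\mapsto T_l|T_{l'}|^z$ on $0\le\Re z\le(\delta-2)/2$. At $z=1$ it gives the bound
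\[
\|T_l\|_\delta^{1-\theta}\,\big\|T_l|T_{l'}|^{(\delta-2)/2}\big\|_2^\theta,\qquad\theta=\frac2{\delta-2}.
\]
By \eqref{onescale}, both bounds decay exponentially in $j$.
\end{proof}

\subsection{Proof of Theorem \ref{corners}(ii)}
Normalize $[x]=1$. For a model sum and an integer $R\ge1$, put $Z=\sum_{l<R}T_l$. We claim that $\|Z\|_\delta^\delta\lesssim R$. For $\delta=2$ this follows from \eqref{hs}.

For $\delta>2$ we use Cotlar's argument. Take an integer $m$ with $p=\delta/(2m)\le1$. By the $p$-triangle inequality,
\[
\|Z\|_\delta^\delta=\|(Z^*Z)^m\|_p^p
\le\sum_{l_1,\dots,l_{2m}<R}\|T_{l_1}^*T_{l_2}\cdots T_{l_{2m-1}}^*T_{l_{2m}}\|_p^p.
\]
In each product, apply Lemma \ref{orth} to the adjacent pair with the largest gap, and \eqref{onescale} to the other factors. The summand is then $O(\exp(-p\eta\max_i|l_i-l_{i+1}|))$. Summation proves the claim.

It follows that $\|\sum_{|v|<R}B_v\|_\delta^\delta\lesssim R$. Also, $\|\sum_{|v|\ge R}B_v\|_\infty\lesssim e^{-R}$ by \eqref{onescale}. Using \eqref{whitney} and undoing the normalization, we obtain
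\[
\sum_{n\le e^{\delta R}}\mu(n,\qd x)^\delta\lesssim R\,[x]^\delta.
\]
For $x\in\C_\sigma\Gamma$, the left side divided by $R$ tends to $\delta\kappa_\Gamma^\delta|||x|||^\delta$ by Theorem \ref{special}. Together with Theorem \ref{upper}, this gives $\|\qd x\|_{\delta,\infty}\lesssim[x]$ on $\C_\sigma\Gamma$.

For general $x$, Theorem \ref{weakam} gives $[\vartheta_ix]\lesssim[x]$. So the operators $\qd(\vartheta_ix)$ are bounded in $\cL_{\delta,\infty}$ by $C[x]$, and they converge entrywise to $\qd x$. The Fatou property of $\cL_{\delta,\infty}$ completes the proof.\qed

\subsection{Closed surface groups}
The same decomposition gives a sufficient condition at $\delta=1$.

\begin{prop}\label{surface}
Let $\Gamma$ be admissible and convex cocompact with $\delta=1$, for example a cocompact Fuchsian group. If $P_UxP_V\in\cL_1$ for all disjoint closed $U,V$, then $\qd x\in\cL_{1,\infty}$ and
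\[
\lim_{n\to\infty}n\,\mu(n,\qd x)=\kappa_\Gamma\lim_{i\to\infty}|||\vartheta_ix|||.
\]
\end{prop}
\begin{proof}
Let $Z$ be a model sum and let $\lambda>0$. Split each $A_v$ according to whether its singular values $\mu_n=\mu(n,A)$ exceed $\lambda e^{|v|}$. The large parts have total rank
\[
\sum_n\#\{v\in I:e^{|v|}<\mu_n/\lambda\}\lesssim\lambda^{-1}\|A\|_1.
\]
By \eqref{hs}, the contribution of the small parts has squared Hilbert--Schmidt norm at most
\[
C\sum_n\mu_n^2\sum_{v:\,e^{|v|}\ge\mu_n/\lambda}e^{-2|v|}\lesssim\lambda\|A\|_1.
\]
So $\nn(\lambda,Z)\lesssim\lambda^{-1}\|A\|_1$. The coefficients in Section \ref{scales} decrease rapidly, so the series of model sums converges in $\cL_{1,\infty}$ by the Aoki--Rolewicz theorem. Hence $\|\qd x\|_{1,\infty}\lesssim[x]$.

The multipliers of Theorem \ref{weakam} tend strongly to the identity on $\cL_1$, because finite matrices are dense there. Thus $[x-\vartheta_ix]\to0$, and $\qd(\vartheta_ix)\to\qd x$ in $\cL_{1,\infty}$. Theorem \ref{special} and Lemma \ref{limit} finish the proof.
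\end{proof}

\end{document}
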